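# Liouville's theorem in a half-space for Lévy processes and random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the signed harmonic functions of polynomial growth for a Lévy process or random walk killed outside a half-line. No symmetry or scaling is assumed, and our integrability condition on the growth is essentially sharp. We also treat half-spaces of $\mathbb R^d$.

## 1 Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with generator $L$, Lévy measure $\nu$ and characteristic exponent $\psi$, so that $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. Write $x=(x',x_d)$ and $H=\{x_d>0\}$. The last coordinate $Y$ of $X$, which we assume is not identically zero, has the Wiener–Hopf factorisation [9, Theorem 6.15]
$$\psi(0,\xi)=\phi_+(-i\xi)\,\phi_-(i\xi),\qquad \xi\in\mathbb R. \tag{1}$$
Here $\phi_\pm$ are the Laplace exponents of the ascending and descending ladder height subordinators. Let $U_\pm$ be their potential measures, and put $V(r)=U_-[0,r)$, so that $V=0$ on $(-\infty,0]$. We call $Y$ *non-lattice* if (1) vanishes only at $\xi=0$.

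Unless $Y$ drifts to $-\infty$, the function $V(x_d)$ solves
$$Lu=0\ \text{ in } H,\qquad u=0\ \text{ outside } H. \tag{2}$$
The Liouville problem in the half-space is to find all solutions of polynomial growth, with no restriction on their sign.

For $Lu$ to make sense, the growth of $u$ must be matched by the decay of $\nu$. Let $N(x)$ be either $|x|$ or $x_d^+$; in dimension one we always take $N(x)=x^+$. A measurable function $u$ is *admissible* if there are a non-decreasing, polynomially bounded function $M\ge1$ and a number $\lambda>1$ such that
$$|u(x)|\le M(N(x)),\qquad \int_{|y|>1}M(\lambda N(y))\,\nu(dy)<\infty. \tag{3}$$
A distribution $u$ is admissible if $\varphi*u$ is admissible for every $\varphi\in C_c^\infty$.

We read the equation in (2) in the weak sense: $L(\varphi*u)(x)=0$ whenever $x-\operatorname{supp}\varphi\subset H$. For a distribution, the exterior condition means that $\operatorname{supp}u\subset\overline H$. Functions are identified if they agree almost everywhere. For functions we shall also use the following boundary condition.

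**(B)** Either $u$ tends to zero at every point of $\partial H$, or $Y$ does not creep downwards, that is, $\phi_-(s)=o(s)$ as $s\to\infty$.

**Theorem 1.** *Let $d=1$ and let $X$ be non-lattice. The admissible distributions which solve (2) are exactly the finite sums*
$$u=c_0V+c_1V'+\dots+c_nV^{(n)},$$
*with $c_0=0$ if $X$ drifts to $-\infty$. If such a $u$ is an admissible function satisfying (B), then $u=c_0V$.*

In higher dimensions we assume that
$$\inf_{\Xi\times\mathbb R}\operatorname{Re}\psi>0\quad\text{for every compact }\Xi\subset\mathbb R^{d-1}\setminus\{0\}. \tag{4}$$
Both (4) and the non-lattice property follow from Cramér's condition $\liminf_{|\xi|\to\infty}\operatorname{Re}\psi(\xi)>0$.

**Theorem 2.** *Let $d\ge2$, let $Y$ be non-lattice and assume (4). Let $u\neq0$ be a function satisfying (2), (3) and (B). Then $Y$ does not drift to $-\infty$, and for some $k\ge 0$,*
$$u(x)=\sum_{|\alpha|\le k}u_\alpha(x_d)\,(x')^\alpha,$$
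*where the coefficients $u_\alpha$ with $|\alpha|=k$ are multiples of $V$, not all zero. Moreover, $r^kV(r)=O(M(r))$ as $r\to\infty$.*

In particular, the solutions of a given growth form a finite-dimensional space. For heavy-tailed processes there is typically only one.

**Corollary 3.** *In Theorem 2, $u$ is a multiple of $V(x_d)$ unless $Y$ has finite positive mean, or has zero mean and finite variance.*

Both exceptions are needed. In either case, $x_1V(x_d)$ is a further admissible solution if the other coordinates form a standard Brownian motion independent of $Y$.

Some hypothesis such as (4) is also needed. If $X$ lives on an irrationally rotated copy of $\mathbb Z^2$, then $V(x_d)$ may be multiplied by any bounded function which is periodic for that lattice. We do not know whether (4) can be weakened to the requirement that $\psi$ vanish only at the origin.

Monotone and positive solutions of (2) have been studied for a long time; see Spitzer [16], Silverstein [15], Doney [3] and Sgibnev [14]. Signed solutions are the ones that arise in blow-up proofs of boundary regularity, and they have been classified for successively larger classes of operators of order $2s$. Ros-Oton and Serra [12] treated symmetric stable operators, and Dipierro, Ros-Oton, Serra and Valdinoci [2] non-symmetric ones. Ros-Oton and Weidner [13] treated symmetric kernels comparable to $|y|^{-d-2s}$.

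The strongest result known to us is due to Grube and Ros-Oton [6]. For symmetric $L$ with $\psi(\xi)\asymp|\xi|^{2s}$, they prove uniqueness among continuous functions of growth $O(|x|^{2s-\varepsilon})$. Their proof applies the classical Liouville theorem to a function built from the Wiener–Hopf factors, and it uses the power bounds on $\psi$. A general exponent has no such bounds, and may return arbitrarily close to zero at infinity. Even for operators of order $2s$ our results go further: Theorem 1 and Corollary 3 give the same uniqueness without symmetry, whenever $c|\xi|^{2s}\le\operatorname{Re}\psi\le|\psi|\le C|\xi|^{2s}$ with $0<s<1$.

In the whole space, Grzywny and Kwaśnicki [7] prove Liouville theorems for general Lévy operators under various growth conditions, and show by an example that polynomial growth alone is insufficient. An adaptation of their example shows that $\lambda=1$ cannot be allowed in (3).

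We state this together with our result for random walks. Let $F$ be a step distribution on $\mathbb R$ which is either non-arithmetic, or arithmetic with span one. Define $V$ and admissibility using the compound Poisson process with exponent $1-\hat F$. Then (2) becomes the homogeneous Wiener–Hopf equation
$$u(x)=\int u(x+y)\,F(dy)\ \ (x>0),\qquad u(x)=0\ \ (x\le0), \tag{5}$$
where $x$ ranges over $\mathbb Z$ in the arithmetic case.

**Theorem 4.** *(i) The admissible functions solving (5) are the multiples of $V$, except when the walk drifts to $-\infty$, in which case only zero is such a solution.*

*(ii) Let $\omega\ge1$ be non-decreasing and unbounded. There are a symmetric $F$ on $\mathbb Z$ with span one, a non-decreasing $M\le\omega$, and a solution $u$ of (5) which is not a multiple of $V$, such that*
$$|u(x)|\le M(x^+)\quad\text{and}\quad\int M(r+y^+)\,F(dy)<\infty\ \text{ for every } r\ge0.$$

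## 2 Proofs

Write
$$\phi_\pm(s)=q_\pm+b_\pm s+\int_{(0,\infty)}(1-e^{-sz})\,\mu_\pm(dz).$$
We use the following standard facts [1, Chapters III and VI].

- The Laplace transform of $U_\pm$ is $1/\phi_\pm$.
- We have $U_\pm[x,x+r)\le U_\pm[0,r)<\infty$. In particular, $V$ is subadditive.
- We have $q_+>0$ exactly when $Y$ drifts to $-\infty$, and then $U_+$ is finite.

For a compound Poisson process, the factors are those of the embedded walk, with strict ascending and weak descending ladder heights [5, Chapter XVIII].

We write $\hat\theta(\xi)=\int e^{i\xi\cdot x}\theta(x)\,dx$ and $\langle\theta,f\rangle=\int\theta f$. The *spectrum* of a tempered distribution is the support of its Fourier transform. On the line, define
$$A_\pm f(x)=q_\pm f(x)\mp b_\pm f'(x)+\int\bigl(f(x)-f(x\pm z)\bigr)\,\mu_\pm(dz).$$
These operators multiply $e^{i\xi x}$ by $\phi_\pm(\mp i\xi)$. On distributions with support bounded below, $A_-$ is the inverse of convolution with $U_-$.

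Here is the plan for $d=1$. Formally, (1) says that $-L=A_+A_-$, and so $A_-u=-A_+^{-1}Lu$. The left side is supported in $[0,\infty)$ and the right side in $(-\infty,0]$. We shall prove that the two sides differ by a distribution whose spectrum lies in the zero set of $\psi$, and then control the difference by a renewal estimate. This way of comparing one-sided distributions, which needs no lower bound on $\phi_\pm$, is due to Döring, Savov, Trottner and Watson [4].

The obstacle is that $A_+A_-u$ need not exist, because $\mu_+$ may have much heavier tails than $\nu$. We therefore never apply $A_+$ to a growing function. Instead, we delete the large jumps of $X$ at carefully chosen levels.

For $T\ge1$ put
$$R_Tf(x)=\int_{N(y)>T}\bigl(f(x+y)-f(x)\bigr)\,\nu(dy),\qquad L_T=L-R_T.$$
The levels are chosen by an argument of Pólya-peak type. It uses only that $N$ is subadditive, and it is the reason for requiring $\lambda>1$.

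**Lemma 5.** *Assume (3), and let $K$ be a positive integer with $M(r)=O(r^K)$. There are an unbounded set $\mathcal T\subset[1,\infty)$ and numbers $\varepsilon_T$, tending to zero as $T\to\infty$, such that*
$$|R_Tu(x)|\le\varepsilon_T\,(1+N(x)/T)^K,\qquad T\in\mathcal T,\ x\in\mathbb R^d.$$

*Proof.* Let $\mathcal T$ be the set of $T\ge 1$ such that
$$M(r)\le2(r/T)^KM(T)\quad\text{for all } r\ge T.$$
For each $n\ge1$, it contains any point of $[n,\infty)$ at which $M(r)/r^K$ is at least half of its supremum over $[n,\infty)$. Hence it is unbounded.

Let $T\in\mathcal T$ and $N(y)>T$. The integrand in $R_Tu(x)$ is at most $2M(r)$ in modulus, where $r=N(x)+N(y)$. If $N(x)\le(\lambda-1)N(y)$, then $M(r)\le M(\lambda N(y))$. Otherwise $T<r\le\beta N(x)$ with $\beta=\lambda/(\lambda-1)$, and so
$$M(r)\le2\beta^K(N(x)/T)^KM(T)\le2\beta^K(N(x)/T)^KM(\lambda N(y)).$$
We may therefore take $\varepsilon_T=4\beta^K\int_{N(y)>T}M(\lambda N(y))\,\nu(dy)$. ∎

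To obtain estimates which are uniform in $T$, we split off a part of the process with bounded jumps. Let $\rho\ge1$ satisfy $\nu(|y|>\rho)\le1$. Let $X^0$ be $X$ with its jumps of size greater than $\rho$ deleted. Its exponent $\psi_0$ is smooth, and
$$|\psi-\psi_0|\le2\nu(|y|>\rho),\qquad \mathbb E|X_t^0|^\ell\le C_\ell(1+t)^\ell\quad(\ell\ge1).$$
For $\rho\le T\le\infty$, let $\pi_T$ be the restriction of $\nu$ to $\{|y|>\rho,\ N(y)\le T\}$, completed to a probability measure by an atom at zero.

Then $L_T$ generates $X^0+J$, where $J$ is an independent compound Poisson process with rate one and jump law $\pi_T$. The exponent of this sum is
$$\psi_T=1+\psi_0-\hat\pi_T,$$
and $\psi_\infty=\psi$. Any sum of $n$ jumps of $J$ satisfies $N\le nT$.

The next result is the main step in dimension one. It does not require $X$ to be non-lattice.

**Proposition 6.** *Let $d=1$ and $a>0$. Let $f$ be smooth and admissible, with $f'$ and $f''$ polynomially bounded. Suppose that $f=0$ on $(-\infty,-a]$ and $Lf=0$ on $(a,\infty)$. Define*
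$$g(x)=A_-f(x)+\int Lf(x+z)\,U_+(dz).$$
*Then the following hold.*

1. *$g=A_-f$ on $(a,\infty)$.*
2. *As $x\to-\infty$ we have $g(x)=o(|x|)$, and $g(x)\to0$ if $q_+>0$.*
3. *$g$ is polynomially bounded, and its spectrum is contained in $\{\psi=0\}$.*

*Proof.* Put $w=-Lf$. This is a continuous function which vanishes on $(a,\infty)$. For $x<-a-1$,
$$|w(x)|\le\int_{y>-a-x}M(y)\,\nu(dy).$$
Hence $w$ is bounded and tends to zero at $-\infty$.

Let $h(x)=\int w(x+z)\,U_+(dz)$, so that $g=A_-f-h$. Then $h$ vanishes on $(a,\infty)$. Since $U_+$ is uniformly bounded on unit intervals, $h$ is locally bounded and $h(x)=o(|x|)$ at $-\infty$. If $U_+$ is finite, then $h(x)\to0$ there. The function $A_-f$ is polynomially bounded and vanishes on $(-\infty,-a]$. This proves every assertion except the one about the spectrum.

Let $\theta$ be a Schwartz function such that $\hat\theta$ has compact support in $\{\psi\ne0\}$. We must show that $\langle\theta,A_-f\rangle=\langle\theta,h\rangle$. Fix $K$ such that $M(r)=O(r^K)$ and
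$$|f|+|f'|+|f''|\le C(1+x^+)^K.$$
Write $\|\eta\|=\int|\eta(x)|(1+x^+)^K\,dx$.

*Dividing by $\psi_T$.* We use a geometric series about a smooth function, in the spirit of Newman's proof of Wiener's lemma [11]. Choose $\rho$ so large that $\psi_0\neq0$ on $\operatorname{supp}\hat\theta$. Since $\operatorname{Re}\psi_0\ge0$, we have $|1+\psi_0|>1$ on this compact set. Define Schwartz functions $\eta_n$ by
$$\hat\eta_n=\hat\theta\,(1+\psi_0)^{-n-1}.$$
As $\psi_0$ is smooth, every Schwartz seminorm of $\eta_n$ decays geometrically in $n$. Put
$$\theta_n(x)=q_-\eta_n(x)-b_-\eta_n'(x)+\int\bigl(\eta_n(x)-\eta_n(x+z)\bigr)\,\mu_-(dz),$$
so that $\hat\theta_n(\xi)=\phi_-(i\xi)\hat\eta_n(\xi)$. Translation to the left does not increase $\|\cdot\|$. Hence $\|\theta_n\|\le C(\|\eta_n\|+\|\eta_n'\|)$, and these norms also decay geometrically.

For $\rho\le T\le\infty$, the series
$$k_T=\sum_{n\ge0}\theta_n*\pi_T^{*n}$$
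converges in $L^1$, and its Fourier transform is $\hat\theta(\xi)\phi_-(i\xi)/\psi_T(\xi)$. Since $\pi_T\to\pi_\infty$ in total variation, $k_T\to k_\infty$ in $L^1$. For finite $T$, the measure $\pi_T^{*n}$ is supported in $(-\infty,nT]$, so
$$\int|k_T(x)|\,(1+x^+/T)^K\,dx\le\sum_{n\ge0}(1+n)^K\|\theta_n\|=:C_0<\infty. \tag{6}$$
The constant $C_0$ does not depend on $T$.

*Removing the truncation.* For finite $T$, we claim that
$$\langle\theta,A_-f\rangle=\langle k_T,-L_Tf\rangle. \tag{7}$$
For a function in $C_c^\infty$ this follows by Fourier inversion. Apply it to $f_n=f\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals one near zero. The functions $A_-f_n$ and $L_Tf_n$ converge pointwise to $A_-f$ and $L_Tf$, and are bounded by $C_T(1+x^+)^K$. By (6) and dominated convergence, (7) follows.

Now $-L_Tf=w+R_Tf$. Lemma 5 and (6) give $|\langle k_T,R_Tf\rangle|\le C_0\varepsilon_T$ for large $T\in\mathcal T$. As $w$ is bounded, letting $T\to\infty$ in $\mathcal T$ yields
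$$\langle\theta,A_-f\rangle=\langle k_\infty,w\rangle.$$

*Identifying the limit.* By (1), $\hat k_\infty(\xi)=\hat\theta(\xi)/\phi_+(-i\xi)$. Let $U_+^q$ be the $q$-potential measure of the ascending ladder height process. The Fourier transform of $\theta*U^q_+$ is $\hat\theta(\xi)/(q+\phi_+(-i\xi))$. As $q\downarrow0$, this converges uniformly to $\hat k_\infty$, with fixed compact support. Also $\theta*U_+^q\to\theta*U_+$ pointwise, by dominated convergence. Therefore $k_\infty=\theta*U_+$.

Finally, $\langle\theta*U_+,w\rangle=\langle\theta,h\rangle$ by Fubini's theorem, which applies because $\int|w(x+z)|\,U_+(dz)\le C(1+|x|)$. ∎

**Proof of Theorem 1.** Let $u$ be an admissible solution, and let $\varphi\in C_c^\infty(-a,a)$. Proposition 6 applies to $f=\varphi*u$. The function $g$ has spectrum in $\{0\}$, so it is a polynomial. It is $o(|x|)$ at $-\infty$, so it is constant, and the constant is zero if $q_+>0$.

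Thus $\varphi*A_-u$ is constant on $(a,\infty)$. Since $a$ and $\varphi$ are arbitrary, the derivative of $A_-u$ is supported at the origin. With $D$ denoting differentiation, it follows that
$$A_-u=P(D)\mathbf 1_{(0,\infty)}$$
for a polynomial $P$, with $P(0)=0$ if $q_+>0$. Convolving with $U_-$ gives $u=P(D)V$.

For the converse, which is essentially classical and does not use the non-lattice assumption, we compute $LV$. By (1), the identity $-L=A_+A_-$ holds on $C_c^\infty$. It extends, by cutting off, to smooth functions all of whose derivatives are bounded. For $\eta\in C_c^\infty$, the function $U_-*\eta$ is of this kind, and so
$$-L(U_-*\eta)=A_+\eta.$$

Let $0\le\varphi\in C_c^\infty$ and $\Phi(x)=\int_{-\infty}^x\varphi$. Take $\eta_n=\Phi\,\chi(\cdot/n)$, where now $\chi$ is smooth and non-increasing, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Then $U_-*\eta_n$ increases to $V*\varphi$ and agrees with it on $(-\infty,n]$, while $A_+\eta_n\to A_+\Phi$ pointwise. Monotone convergence in the integral over jumps larger than one gives
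$$\int_{y>1}V(y)\,\nu(dy)<\infty,\qquad -L(V*\varphi)=A_+\Phi.$$
By linearity, the second identity holds for every $\varphi\in C_c^\infty$.

Since $V$ is subadditive, it satisfies (3) with $M=1+V$ and $\lambda=2$. To the right of $\operatorname{supp}\varphi$ we have $A_+\Phi=q_+\int\varphi$. Replacing $\varphi$ by $P(D)\varphi$ shows that $P(D)V$ is admissible, and that it solves (2) exactly when $q_+P(0)=0$.

Lastly, suppose that $u=P(D)V$ is an admissible function. Then
$$s\int_0^\infty e^{-sx}u(x)\,dx=\frac{P(s)}{\phi_-(s)}.$$
As $s\to\infty$, the left side is bounded, and it tends to zero if $u(0+)=0$. We always have $\phi_-(s)=O(s)$. Either alternative in (B) therefore gives $P(s)=o(s)$, so $P$ is constant. ∎

We turn to $d\ge2$. As in [12, 2], we first prove that $u$ is a polynomial in $x'$. Those papers obtain this from regularity estimates, which are unavailable here. We use instead the decay of the killed semigroup at non-zero tangential frequencies.

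Let $u$ be as in Theorem 2, and take $K$ and $\mathcal T$ from Lemma 5. For $T\in\mathcal T$ with $T\ge\rho$, put
$$Z=x+X^0+J,\qquad \tau=\inf\{s\ge0:Z_s\notin H\},\qquad Q_tf(x)=\mathbb E[f(Z_t);\tau>t].$$

**Lemma 7.** *For each $t>0$, we have $u=Q_tu+\int_0^tQ_sR_Tu\,ds$ almost everywhere.*

*Proof.* Both sides vanish outside $H$, so let $x\in H$. Let $\varphi_\delta$ be a standard mollifier supported in the ball of radius $\delta<\min(x_d,1)$, and put $u_\delta=\varphi_\delta*u$. Then $L_Tu_\delta=-\varphi_\delta*R_Tu$ on $\{y_d>\delta\}$. Let $\tau_\delta$ be the exit time of $Z$ from this set.

The functions $u_\delta$ and $\varphi_\delta*R_Tu$ are $O((1+N)^K)$, uniformly in $\delta$. For fixed $\delta$, the same bound holds for the derivatives of $u_\delta$. Moreover, $\sup_{s\le t}N(Z_s)$ has moments of all orders. Dynkin's formula therefore gives
$$u_\delta(x)=\mathbb E[u_\delta(Z_t);\tau_\delta>t]+\mathbb E\int_0^{t\wedge\tau_\delta}\varphi_\delta*R_Tu(Z_s)\,ds+\mathbb E[u_\delta(Z_{\tau_\delta});\tau_\delta\le t].$$

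Let $\delta\downarrow0$ along a sequence. By quasi-left-continuity, $\tau_\delta\uparrow\tau$, and $Z_{\tau_\delta}\to Z_\tau$ on $\{\tau\le t\}$, almost surely. The theorems of Lebesgue and Fubini show that, for almost every $x$, the left side tends to $u(x)$ and the first two terms on the right tend to the required expressions.

It remains to show that $u_\delta(Z_{\tau_\delta})\to0$ on $\{\tau\le t\}$. This is clear if $Z_\tau\notin\overline H$. If $Z_\tau\in\partial H$, it holds under the first alternative in (B).

Under the second alternative, the descending ladder height process has no drift. The values taken by the running infimum of $Y$ then form a Lebesgue null set, almost surely. The same is true up to time $t$ for the last coordinate of $X^0+J$, since this process is $X$ conditioned on an event of positive probability, namely that none of the deleted jumps occurs. Hence $\mathbb P(Z_\tau\in\partial H,\ \tau\le t)=0$ for almost every $x$. ∎

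Let $\theta$ be a Schwartz function on $\mathbb R^{d-1}$ such that $\hat\theta$ has compact support $\Xi$ not containing zero. Denote by $\Theta$ convolution with $\theta$ in the variable $x'$. By (4), we may fix $\rho$ so large that $\operatorname{Re}\psi_0\ge\gamma>0$ on $\Xi\times\mathbb R$.

**Lemma 8.** *For each ball $B$ there is a constant $C$, independent of $t$ and $T$, such that*
$$\|\Theta Q_tf\|_{L^2(B)}\le Ce^{-\gamma t/4}\qquad\text{whenever }|f|\le(1+N/T)^K.$$

*Proof.* Condition on $J$, and define
$$S_tg(x)=\mathbb E[\,g(x+X_t^0);\tau>t\mid J\,],$$
so that $Q_tf=\mathbb E\,S_t\bigl(f(\cdot+J_t)\bigr)$. We give two bounds on $\Theta S_t$, neither of which depends on $J$. Let $P_s$ be the semigroup of $X^0$.

First, suppose that killing is checked only at the times $jt/2^n$, for $0\le j\le2^n$. Then $S_t$ is replaced by a product of $2^n$ copies of $P_{t/2^n}$, interlaced with multiplications by indicators of half-spaces parallel to $H$. All these factors commute with $\Theta$, and they preserve the subspace of $L^2$ consisting of functions with spectrum in $\Xi\times\mathbb R$. On that subspace, $P_s$ has norm at most $e^{-\gamma s}$.

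As $n\to\infty$, the products converge strongly to $S_t$. Indeed, the indicators of survival converge unless $x_d$ equals minus the infimum over $[0,t]$ of the last coordinate of $X^0+J$. This event has conditional probability zero for all but countably many $x_d$, and $P_t|g|$ provides a dominating function. Therefore
$$\|\Theta S_t\|_{L^2\to L^2}\le Ce^{-\gamma t}.$$

Second, $|\Theta S_tg|$ is bounded by $P_t|g|$ convolved in $x'$ with $|\theta|$. This is the convolution of $|g|$ with a finite measure whose $\ell$-th moment is $O((1+t)^\ell)$. For the cubes $\Delta_m=m+[0,1)^d$, $m\in\mathbb Z^d$, Markov's inequality gives
$$\|\mathbf 1_B\,\Theta S_t\,\mathbf 1_{\Delta_m}\|_{L^2\to L^2}\le C_\ell\,(1+t)^\ell(1+|m|)^{-\ell}.$$

Take $\ell=2(K+d+1)$ and form the geometric mean of the two bounds. We obtain
$$\|\mathbf 1_B\,\Theta S_t\,\mathbf 1_{\Delta_m}\|_{L^2\to L^2}\le Ce^{-\gamma t/3}(1+|m|)^{-K-d-1}.$$
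Let $n_t$ be the number of jumps of $J$ up to time $t$, which is Poisson with mean $t$. Since $N(J_t)\le n_tT$, we have
$$|f(\cdot+J_t)|\le C(1+|m|)^K(1+n_t)^K\quad\text{on }\Delta_m.$$
Summing over $m$ and taking expectations gives the bound $Ce^{-\gamma t/3}(1+t)^K$, which suffices. ∎

**Proof of Theorem 2.** We have $|u|\le CT^K(1+N/T)^K$. Lemmas 5, 7 and 8 therefore give
$$\|\Theta u\|_{L^2(B)}\le CT^Ke^{-\gamma t/4}+C\varepsilon_T.$$
Letting $t\to\infty$, and then $T\to\infty$ in $\mathcal T$, shows that $\Theta u=0$.

Apply this to countably many functions $\theta$ whose Fourier transforms have no common zero except the origin. For almost every $x_d$, the function $u(\cdot,x_d)$ then has spectrum in $\{0\}$, and so it is a polynomial of degree at most $K$. Let $k$ be the largest degree which occurs on a set of positive measure.

Let $|\alpha|=k$, and let $\zeta\in C_c^\infty(\mathbb R^{d-1})$ have integral one and support in the unit ball. Convolving $u$ in $x'$ with $\partial^\alpha\zeta/\alpha!$ gives $u_\alpha(x_d)$. Evaluating this convolution at $x'=0$ shows that $|u_\alpha(r)|\le CM(r+1)$ and that $u_\alpha$ inherits (B). Since $N(y)\ge y_d^+$, the function $u_\alpha$ is admissible for $Y$, with a smaller $\lambda>1$.

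Testing (2) against $\partial^\alpha\zeta\otimes\varphi$ shows that $u_\alpha$ solves the one-dimensional problem for $Y$. By Theorem 1, $u_\alpha$ is a multiple of $V$. One of these multiples is non-zero, so $Y$ does not drift to $-\infty$.

Finally, all norms on the polynomials of degree at most $k$ are equivalent. After rescaling, this gives
$$c\,s^kV(s)\le\operatorname*{ess\,sup}_{|x'|\le s}|u(x',s)|\le M(2s)$$
for almost every $s>0$. Choose such an $s$ in $(r/4,r/2)$. Subadditivity of $V$ then yields $r^kV(r)\le CM(r)$. ∎

**Proof of Corollary 3.** Suppose that $k\ge1$. Then $u$ is unbounded in $x'$, so $N(x)=|x|$. By Theorem 2 and (3), the Lévy measure $\nu_Y$ of $Y$ satisfies
$$\int_{|y|>1}|y|\,V(|y|)\,\nu_Y(dy)<\infty. \tag{8}$$
Thus $Y$ has finite mean, which is non-negative because $Y$ does not drift to $-\infty$. We assume that the mean is zero, and prove that the variance is finite.

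Let $\sigma^2$ be the Gaussian coefficient of $Y$, and put
$$\Sigma(r)=\sigma^2+\int\min(y^2,r|y|)\,\nu_Y(dy).$$
The Lévy–Khintchine formula gives
$$|\psi(0,v/r)|\le2(v^2+|v|)\,\Sigma(r)/r^2.$$
The functions $\phi_\pm(z)/(1+z)$ are bounded and holomorphic in the right half-plane. Hence $\log|\phi_\pm|$ is at most the Poisson integral of its boundary values, and (1) gives
$$\phi_+(1/r)\,\phi_-(1/r)\le\exp\Bigl(\frac1\pi\int\frac{\log|\psi(0,v/r)|}{1+v^2}\,dv\Bigr)\le C\,\frac{\Sigma(r)}{r^2}.$$
For $r\ge1$, concavity gives $\phi_+(1/r)\ge\phi_+(1)/r$. Also,
$$1/\phi_-(1/r)=\int e^{-z/r}\,U_-(dz)\le2V(r).$$
Together these show that $V(r)\ge cr/\Sigma(r)$ for $r\ge1$.

By (8), the measure $m(dy)=y^2\,\nu_Y(dy)/\Sigma(|y|)$ is therefore finite on $\{|y|>1\}$. Choose $R\ge1$ with $m(|y|>R)\le1/2$. Since $\Sigma(r)$ is non-decreasing and $\Sigma(r)/r$ is non-increasing,
$$\int_{|y|>R}\min(y^2,r|y|)\,\nu_Y(dy)=\int_{|y|>R}\min(1,r/|y|)\,\Sigma(|y|)\,m(dy)\le\tfrac12\Sigma(r).$$
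It follows that $\Sigma(r)\le2\sigma^2+2\int_{|y|\le R}y^2\,\nu_Y(dy)$ for every $r$. Letting $r\to\infty$ shows that $Y$ has finite variance. ∎

It remains to deal with random walks.

**Proof of Theorem 4(i).** Since $\phi_-$ is bounded, (B) holds automatically. The non-arithmetic case is thus contained in Theorem 1.

Suppose that $F$ has span one. The measures $\mu_\pm$ and $U_\pm$ are then carried by $\mathbb Z$, and $V$ is constant on each interval $(j-1,j]$. The converse part of the proof of Theorem 1 shows that $V$ is admissible, and that it solves (5) if $q_+=0$.

Let $u$ be any admissible solution. Take $0\le\varphi\in C_c^\infty(-\frac14,\frac14)$ with $\varphi(0)=1$, and apply Proposition 6, with $a=\frac12$, to
$$f=\sum_j u(j)\,\varphi(\cdot-j).$$
The resulting function has the form $g=\sum_jg(j)\varphi(\cdot-j)$, and its spectrum lies in $2\pi\mathbb Z$. As $\hat\varphi$ has no zero in $[-2\pi,2\pi]$, the periodic distribution $\sum_jg(j)e^{ij\xi}$ is supported in $2\pi\mathbb Z$. Hence $g(j)$ is a polynomial in $j$.

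By its behaviour at $-\infty$, this polynomial is a constant $c$, and $c=0$ if $q_+>0$. So $A_-u(j)=c\,\mathbf 1_{\{j\ge1\}}$, and convolving with $U_-$ gives $u(j)=cV(j)$. ∎

**Proof of Theorem 4(ii).** We adapt the lacunary example of [7]. Put $a_0=1$ and, for $n\ge1$,
$$p_n=4^{-n}/a_{n-1},\qquad a_n=2a_{n-1}/p_n.$$
Let $p_0=\frac12-\sum_{n\ge1}p_n>0$. Put $x_0=1$, and choose integers $x_n>x_{n-1}+n$ with $\omega(x_n)\ge a_n$. Define
$$F=\sum_{n\ge0}p_n(\delta_{x_n}+\delta_{-x_n}),\qquad s_n=x_n+n,$$
and note that $s_{n-1}<x_n$.

We construct $u$ supported on $\{s_n:n\ge0\}$, beginning with $u(s_0)=u(1)=1$. Consider (5) at the site $n\ge1$. The jumps $\pm x_k$ with $k>n$ contribute nothing, since $n-x_k<0$ and $s_{k-1}<n+x_k<s_k$. Among the remaining terms, one is $p_nu(s_n)$, and all the others involve only values of $u$ to the left of $s_n$. The equation therefore determines $u(s_n)$, and by induction
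$$|u(s_n)|\le2a_{n-1}/p_n=a_n.$$

Let $M=1$ on $[0,1)$ and $M=a_n$ on $[s_n,s_{n+1})$. Then $|u(x)|\le M(x^+)$ and $M\le\omega$. For $n>r\ge0$ we have $r+x_n<s_n$, and hence
$$p_nM(r+x_n)\le p_na_{n-1}=4^{-n}.$$
This gives the stated integrability. Finally, $u(1)=1$ and $u(2)=0$, whereas $V$ is strictly positive on $(0,\infty)$. So $u$ is not a multiple of $V$. ∎

Background on Lévy processes used above without comment, such as the moment bounds and Dynkin's formula, can be found in [8, 10].
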